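\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\db}{\bar\partial}
\newcommand{\nb}{\overline{\nabla}}

\title{The classification of parallel mean curvature surfaces in $\Sp^n\times\R$ and $\Hy^n\times\R$, and of such tori in $\Sp^2\times\Sp^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the surfaces with non-zero parallel mean curvature vector in $\Sp^n\times\R$ and $\Hy^n\times\R$, for every $n$ and with no global or curvature hypothesis. Such a surface lies in a slice, or has constant mean curvature in a totally geodesic $\Sp^2\times\R$ or $\Hy^2\times\R$, or is part of a complete rotation surface. The moduli space of the last family is the orbit space of a quadratic vector field on the tangent bundle of a sphere. We also prove that every parallel mean curvature torus in $\Sp^2\times\Sp^2$ has vanishing extrinsic normal curvature, and hence belongs to the list of Torralbo and Urbano.
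\end{abstract}

\section{Introduction}

Surfaces with non-zero parallel mean curvature vector in real space forms were classified by Chen \cite{chen} and Yau \cite{yau}. They are minimal in a totally umbilical hypersurface, or they have constant mean curvature in a three-dimensional totally umbilical submanifold. In $\C P^2$ and $\C H^2$ the classification was completed by Kenmotsu \cite{ken1}, \cite{ken2}. At the end of \cite{ken2} he asked for the moduli spaces of complete parallel mean curvature surfaces in $\Sp^3\times\R$, $\Hy^3\times\R$, $\Sp^2\times\Sp^2$ and $\Hy^2\times\Hy^2$. The classification in the first two spaces is also listed as open in the survey of Manzano, Torralbo and Van der Veken \cite{mtv}.

Let $M^n(c)$ denote $\Sp^n$ if $c=1$ and $\Hy^n$ if $c=-1$. Alencar, do Carmo and Tribuzy \cite{act} proved that a parallel mean curvature surface in $M^n(c)\times\R$ lies in a slice or in $M^4(c)\times\R$; for warped products, see Manfio, Reis and Vit\'orio \cite{mrv}. Classification theorems have been obtained under additional hypotheses: genus zero or non-negative curvature \cite{act}, pinching of the second fundamental form \cite{fr}, or constant angle \cite{fetcu}, \cite{hq}. The result closest to ours is due to Mendon\c{c}a and Tojeiro \cite{mt}. They showed that the surface is rotational {\it provided} the gradient of the height is a principal direction of every shape operator. In $M^2(c)\times M^2(c)$, Torralbo and Urbano \cite{tu} classified the spheres and the surfaces with vanishing extrinsic normal curvature. Daniel, Domingos and Vit\'orio \cite{ddv} classified those of constant curvature, and found examples in $\Hy^2\times\Hy^2$ whose extrinsic normal curvature is not zero.

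We prove that the hypothesis of Mendon\c{c}a and Tojeiro holds automatically, even locally, unless the surface lies in a slice or in $M^2(c)\times\R$. This gives the full analogue of the Chen--Yau theorem in $M^n(c)\times\R$ (Theorem 4.3). For a given mean curvature, the remaining complete surfaces depend on three parameters if $n=3$ and on four if $n\ge4$, and we determine their moduli space (Theorem 4.4). This answers Kenmotsu's question for $\Sp^3\times\R$ and $\Hy^3\times\R$; as in the Chen--Yau theorem, constant mean curvature surfaces of three-manifolds are not described further. For his other two spaces we settle only the case of tori, assuming in $\Hy^2\times\Hy^2$ that the mean curvature exceeds $1/2$ (Theorem 5.4).

Section 2 contains the structure equations and separates off the surfaces of a special type. The key step, Lemma 3.2, is proved in Section 3. In Section 4 we construct the rotation surfaces, prove that they are complete, and describe their moduli. Section 5 treats tori by a different method, which continues the metric meromorphically to $\C^2$ and examines its poles. Section 6 lists the questions that remain.

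\section{Surfaces of a special type}

Let $M$ be a connected surface and let $f:M\to M^n(c)\times\R$, $n\ge3$, be an isometric immersion. Its mean curvature vector $\mathbf H$ is half the trace of the second fundamental form $II$. We call $f$ a {\it parallel mean curvature surface} if $\mathbf H$ is non-zero and parallel in the normal bundle, and we put $H=|\mathbf H|$. By elliptic regularity such an immersion is real-analytic in isothermal coordinates (see \cite{act}).

We realize $M^n(c)$ in the quadric $\langle X,X\rangle=c$ of $\R^{n+1}$, which is Lorentzian if $c=-1$. We write $f=(X,h)$, and denote by $Z$ the unit vector field of the factor $\R$ and by $\nb$ the connection of $M^n(c)\times\R$.

Let $z$ be a local complex coordinate with $ds^2=\lambda|dz|^2$, and put $\partial=2\,\partial/\partial z$ and $\db=2\,\partial/\partial\bar z$. Let $e_3=\mathbf H/H,e_4,\dots,e_{n+1}$ be an orthonormal normal frame, and set
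$$
g=\partial h,\qquad \nu_\alpha=\langle Z,e_\alpha\rangle,\qquad
p_\alpha=\tfrac12\langle II(\partial,\partial),e_\alpha\rangle,\qquad G=1-\sum\nu_\alpha^2 .
$$
We abbreviate $\nu=\nu_3$ and $p=p_3$. Since $Z$ is a parallel unit field, the Hessian of $h$ is $\langle II,Z\rangle$, and
\begin{equation}\label{e21}
|g|^2=\lambda G,\qquad \db g=2H\lambda\nu,\qquad
\partial(g/\lambda)=\frac2\lambda\sum p_\alpha\nu_\alpha .
\end{equation}
For tangent vectors $v_1,v_2,v_3$, the ambient curvature tensor satisfies
$$
\langle\overline R(v_1,v_2)v_3,e_\alpha\rangle
=c\nu_\alpha\bigl(\langle v_1,v_3\rangle dh(v_2)-\langle v_2,v_3\rangle dh(v_1)\bigr)
$$
and $\langle\overline R(v_1,v_2)e_\alpha,e_\beta\rangle=0$. So the Ricci equation is the same as in Euclidean space. Whenever $e_\alpha$ is parallel, the Weingarten and Codazzi equations give
\begin{equation}\label{e22}
\partial\nu_\alpha=-\delta_{3\alpha}Hg-p_\alpha\bar g/\lambda,\qquad
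\db p_\alpha=c\lambda\nu_\alpha g .
\end{equation}

Suppose that $h$ is not constant. Then $p\not\equiv0$, for otherwise \eqref{e22} with $\alpha=3$ would give first $\nu=0$ and then $g=0$. We work in the dense open set where $pg\neq0$. By the Ricci equation, every shape operator commutes with that of $e_3$, which has distinct eigenvalues. Hence all shape operators commute and the normal bundle is flat. We choose all the $e_\alpha$ parallel. Then $p_\alpha=t_\alpha p$ with real functions $t_\alpha$. Put
\begin{gather*}
t=(t_4,\dots,t_{n+1}),\qquad y=(\nu_4,\dots,\nu_{n+1}),\qquad \eta=y-\nu t,\\
\sigma=\nu+Hh,\qquad P=|p|^2/\lambda^2 .
\end{gather*}
In codimension one, the function $\sigma$ was used in \cite{ddv}.

\begin{lemma}
Locally on the set where $pg\ne0$, the vectors $y$ and $t$ are functions of $\sigma$, and
\begin{equation}\label{e23}
\frac{dy}{d\sigma}=t,\qquad P\,\frac{dt}{d\sigma}=-c\,\eta .
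\end{equation}
\end{lemma}

Proof. The first equation of \eqref{e22} gives $\partial\sigma=-p\bar g/\lambda\neq0$ and $\partial y=t\,\partial\sigma$. Since $t$ is real, $dy=t\,d\sigma$. Thus $y$ is a function of $\sigma$ with derivative $t$. The second equation of \eqref{e22} gives $p\,\db t=c\lambda g\eta$. Substituting $\db t=-(\bar pg/\lambda)\,dt/d\sigma$, we obtain \eqref{e23}, proving Lemma 2.1.

\begin{proposition}
If $\eta$ vanishes on an open set, then $f(M)$ lies in a totally geodesic $M^2(c)\times\R$.
\end{proposition}

Proof. On that set $t$ is locally constant by \eqref{e23}, so $0=d\eta=t\,d\sigma-t\,d\nu=Ht\,dh$. Hence $t=0$ and $y=0$. That is, $II$ takes its values in $\R e_3$ and $Z\in TM\oplus\R e_3$. It follows that $X$, $TM$ and $e_3$ span a constant four-dimensional subspace of $\R^{n+1}\times\R$ containing $Z$. By analyticity this subspace contains all of $f(M)$, proving Proposition 2.2.

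\medskip
Adapting the terminology of \cite{ken2}, we say that $f$ is of {\it a special type} if $f(M)$ lies in a slice $M^n(c)\times\{h_0\}$ or in a totally geodesic $M^2(c)\times\R$. Otherwise it is of {\it a general type}. On a surface of a general type, $p$, $g$ and $\eta$ are all non-zero on a dense open set.

\section{Main lemma}

We show that on a surface of a general type the functions $\sigma$ and $h$ are dependent. This plays the part of Kenmotsu's lemma \cite{ken1} that, in a complex space form, a component of the second fundamental form is a function of the Kaehler angle. The point of the proof is that if $\sigma$ and $h$ were independent, the structure equations would become linear in these coordinates.

\begin{lemma}
Let $f$ be of a general type, and suppose that $d\sigma\wedge dh\not\equiv0$. Then on some open set, after a constant rotation of $e_4,\dots,e_{n+1}$, only the first components of $t$ and $y$ are non-zero. Regard $t$, $y$ and $\eta$ as scalars, and put $w=\nu+ty$. In the coordinates $(\sigma,h)$, the function $m=\Re(p\bar g^2/\lambda^2)$ satisfies
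\begin{align}
m_h&=G\,(c\nu+P_\sigma/2)+2Pw,\label{e31}\\
P\,m_\sigma&=(c\nu+P_\sigma)\,m-GP_h/2-2H\nu P.\label{e32}
\end{align}
\end{lemma}

Proof. Take a coordinate rectangle on which $p$, $g$ and $\eta$ do not vanish. By \eqref{e23}, $dt/d\sigma\ne0$, and for fixed $\sigma$ the vector $\eta=y-\sigma t+Hht$ is a multiple of $dt/d\sigma$ for all $h$ in an interval. So $t$ and $y$ are both multiples of $dt/d\sigma$. Shrinking the rectangle, we may assume $t\neq0$. Then $t$ has a constant direction, which proves the first claim.

Since $G=1-\nu^2-y^2$ and $\nu=\sigma-Hh$, we have $G_\sigma=-2w$ and $G_h=2H\nu$. Put $\psi=p\bar g^2/\lambda^2$, so that $|\psi|^2=PG^2$. From $\db h=\bar g$ and $\db\sigma=-\bar pg/\lambda$ we get
$$
(g/\lambda)\,\db=G\,\partial_h-\bar\psi\,\partial_\sigma .
$$
By \eqref{e21} and \eqref{e22}, $\db\psi=\bar g\,(c\nu G+4Pw)$. Therefore
\begin{equation}\label{e33}
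G\psi_h-\bar\psi\psi_\sigma=G\,(c\nu G+4Pw).
\end{equation}
Because $2\Re(\bar\psi\psi_\sigma)=(PG^2)_\sigma=G^2P_\sigma-4PGw$, the real part of \eqref{e33} is \eqref{e31}. Next multiply \eqref{e33} by $\bar\psi$ and take the real part. Using $\bar\psi^2\psi_\sigma=\bar\psi\,(|\psi|^2)_\sigma-|\psi|^2\bar\psi_\sigma$, we find
$$
\tfrac12G\,(PG^2)_h-m\,(PG^2)_\sigma+PG^2m_\sigma=Gm\,(c\nu G+4Pw).
$$
Division by $G^2$ gives \eqref{e32}, proving Lemma 3.1.

\begin{lemma}
On a parallel mean curvature surface of a general type, $d\sigma\wedge dh\equiv0$.
\end{lemma}

Proof. Suppose not, and use the notation of Lemma 3.1. Since $dt/d\sigma\neq0$, we may regard $\sigma$ and $y$ as functions of $t$. In this proof a prime denotes $d/dt$. Put
$$
s=\sigma'\neq0,\qquad \beta=3+ts'/s .
$$
By \eqref{e23}, $y'=ts$ and $P=-cs\eta$. The derivative of $\eta$ with respect to $t$ at fixed $h$ is $-\nu$, and its derivative with respect to $h$ at fixed $t$ is $Ht\ne0$. Hence $(t,\eta)$ are local coordinates, in which
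\begin{gather*}
\partial_h=Ht\,\partial_\eta,\qquad s\,\partial_\sigma=\partial_t-\nu\,\partial_\eta,\qquad
P_\sigma=c\nu-c\eta s'/s,\\
\nu=\frac{y-\eta}{t},\qquad w=ty+\frac{y-\eta}{t},\qquad G=1-y^2-\frac{(y-\eta)^2}{t^2}.
\end{gather*}
Equations \eqref{e31} and \eqref{e32} become
\begin{gather}
Ht\,m_\eta=c\Bigl(\frac{3y-\beta\eta}{2t}\,G-2s\eta w\Bigr),\label{e34}\\
t\,m_t+(y-\eta)\Bigl(\frac{2m}{\eta}-m_\eta\Bigr)+(3-\beta)\,m
=-Hst\Bigl(\frac{tG}{2\eta}+2\nu\Bigr).\label{e35}
\end{gather}
The right side of \eqref{e34} is a polynomial in $\eta$ of degree at most three. So $m=(c/H)\sum_{j=0}^4m_j(t)\eta^j$, where
\begin{equation}\label{e36}
m_4=\frac{\beta}{8t^4},\qquad m_3=-\frac{(3+2\beta)\,y}{6t^4}+\frac{2s}{3t^2}.
\end{equation}
The right side of \eqref{e35} contains only the powers $\eta^{-1}$, $1$ and $\eta$. Comparing the coefficients of $\eta^4$ and $\eta^3$, we get
$$
t\,m_4'+(5-\beta)\,m_4=0,\qquad t\,m_3'+(4-\beta)\,m_3=2y\,m_4 .
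$$
By \eqref{e36}, the first equation is
\begin{equation}\label{e37}
t\beta'=\beta(\beta-1).
\end{equation}
Using \eqref{e37}, $y'=ts$ and $ts'=(\beta-3)s$, we see that the left side of the second equation is $(5\beta y-(7+2\beta)t^2s)/(6t^4)$. Hence
\begin{equation}\label{e38}
7\beta y=2(7+2\beta)\,t^2s .
\end{equation}
In particular $\beta$ has no zeros. Since $t(t^2s)'=(\beta-1)t^2s$, equation \eqref{e37} shows that $t^2s=a\beta$ for a constant $a\neq0$. Then \eqref{e38} reads $7y=2a(7+2\beta)$. Applying $t\,d/dt$ gives $7a\beta=4a\beta(\beta-1)$, that is, $\beta\equiv11/4$. This constant does not satisfy \eqref{e37}. The contradiction proves Lemma 3.2.

\section{Rotation surfaces}

We now integrate the structure equations. Once Lemma 3.2 is known, the rotational symmetry also follows from \cite{mt}. We derive it directly, in a form which gives completeness and the moduli as well.

Let $f$ be of a general type. Near a point where $pg\ne0$, Lemmas 2.1 and 3.2 show that all the $\nu_\alpha$, and hence $G$, are functions of $h$. Put $e_1=\nabla h/\sqrt G$, and let $e_2$ be a unit tangent field orthogonal to it. The shape operator of $e_\alpha$ maps $\nabla h$ to $-\nabla\nu_\alpha$. Therefore $II(e_1,e_2)=0$, and the components of $N=II(e_1,e_1)$ are functions of $h$. The function $u=\int dh/\sqrt G$ has gradient $e_1$, so the metric has the form $du^2+\ell^2dv^2$.

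We identify $e_2^\perp$ with $\R^n$ by means of the frame
$$
(E_1,E_2,\dots,E_n)=(e_1,e_3,\dots,e_{n+1}).
$$
Let $\xi\in\R^n$ represent $Z$, and let $\kappa\in\R^n$ represent $\nb_{e_2}e_2$. For $x\in\R^n$, put $x^\perp=x-x_1E_1$ and $Jx=x_2E_1-x_1E_2$. Then $N=2HE_2-\kappa^\perp$. Since $e_2\perp Z$, the pair $(\xi,\kappa)$ belongs to
$$
T\Sp^{n-1}=\{(\xi,\kappa)\in\R^n\times\R^n\ :\ |\xi|=1,\ \langle\xi,\kappa\rangle=0\}.
$$
As $\xi_1\neq0$, it follows that $\kappa_1$ also depends only on $u$. From now on a prime denotes $d/du$. After a change of $v$ we may assume $\ell=\ell(u)$, and
\begin{equation}\label{e41}
\ell'=-\kappa_1\ell,\quad \nb_uE_1=N,\quad \nb_uE_i=-N_iE_1\ \ (i\ge2),\quad \nb_ue_2=0 .
\end{equation}
Moreover $\nb_u\nb_ve_2=\overline R(\partial_u,\partial_v)e_2$, so
\begin{equation}\label{e42}
\nb_u\xi=0,\qquad \nb_u(\ell\kappa)=c\,\ell\,(E_1-\xi_1\xi).
\end{equation}
By \eqref{e41}, the covariant derivative of a field with components $x(u)$ has components $x'-2HJx-x_1\kappa+\langle x,\kappa\rangle E_1$. Hence \eqref{e42} is equivalent to
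\begin{equation}\label{e43}
\left\{
\begin{aligned}
\xi'&=2HJ\xi+\xi_1\kappa,\\
\kappa'&=2HJ\kappa+2\kappa_1\kappa+(c-|\kappa|^2)E_1-c\,\xi_1\xi .
\end{aligned}\right.
\end{equation}
This quadratic vector field is tangent to $T\Sp^{n-1}$.

\begin{proposition}
Every solution of \eqref{e43} in $T\Sp^{n-1}$ comes from a parallel mean curvature surface with $|\mathbf H|=H$. This surface is unique up to congruence, and is invariant under a one-parameter group of isometries of $M^n(c)$.
\end{proposition}

Proof. Take an orthonormal frame $E_1,\dots,E_n,V$ at a point of $M^n(c)\times\R$ with $Z=\sum\xi_iE_i$ for the initial value of $\xi$. Solve \eqref{e41}, with $V$ in place of $e_2$ and with $\ell>0$, along a curve $\gamma=(X,h)$ such that $\gamma'=E_1$. Then \eqref{e42} holds, so $Z=\sum\xi_iE_i$ for all $u$.

The derivative in $\R^{n+1}\times\R$ of a vector field $W$ along $\gamma$ is $\nb_uW-c\langle X',W\rangle X$, where $X'=E_1-\xi_1Z$. By \eqref{e41} and \eqref{e42}, the vectors $V$ and $U=\ell(\kappa-cX)$ of $\R^{n+1}$ are therefore constant. They are orthogonal, and
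\begin{equation}\label{e44}
\langle U,X\rangle=-\ell,\qquad \langle U,U\rangle=\ell^2(|\kappa|^2+c).
\end{equation}
The skew-symmetric map $LW=\langle V,W\rangle U-\langle U,W\rangle V$ satisfies $LX=\ell V$, $LV=U$ and $LE_i=-\ell\kappa_iV$. Define
\begin{equation}\label{e45}
f(u,v)=\bigl(e^{vL}X(u),\,h(u)\bigr).
\end{equation}
The induced metric is $du^2+\ell^2dv^2$. The normal fields $e^{vL}E_i$, $i\geq2$, have tangential covariant derivatives, so they are parallel in the normal bundle. In this frame $II(e_1,e_1)=N$, $II(e_1,e_2)=0$ and $\nb_{e_2}e_2=\kappa$. Thus $\mathbf H=He^{vL}E_2$ is parallel.

Finally, the frames of two surfaces with the same data satisfy the same linear system in $\R^{n+1}\times\R$. So the surfaces are congruent, proving Proposition 4.1.

\begin{proposition}
For each maximal solution $o$ of \eqref{e43}, the surface \eqref{e45} extends to a complete, simply connected parallel mean curvature surface $\Sigma_o$. It is obtained by adding one point on the axis of rotation for each finite end of the interval of definition.
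\end{proposition}

Proof. If the solution is defined on all of $\R$, then $du^2+\ell^2dv^2$ is complete on $\R^2$. Suppose that the interval has a finite end. We treat a left end, say $u=0$; a right end is handled in the same way.

As $u\to0$ we have $|\kappa|\to\infty$. By \eqref{e44}, $\langle U,U\rangle>0$, and we scale $\ell$ so that $\langle U,U\rangle=1$. Then $\ell\to0$, $\ell|\kappa|\to1$, and
\begin{equation}\label{e46}
\ell'^{\,2}=1-\ell^2(c+|\kappa^\perp|^2).
\end{equation}
Put $b=\kappa^\perp-HE_2$. By \eqref{e43},
\begin{equation}\label{e47}
(\ell^2b)'=-c\,\ell^2\xi_1\xi^\perp .
\end{equation}
Since $\ell^2b\to0$, we get $\ell^2|b|\le\int_0^u\ell^2$.

Let $I$ be the set of $u\in(0,u_0]$ with $\ell(u)=\max_{(0,u]}\ell$, where $u_0$ is small. On $I$ we have $|b|\le u$ and $\ell'\ge0$, hence $\ell'\ge1/2$ by \eqref{e46}. Thus $I$ is closed in $(0,u_0]$, accumulates at $0$, and contains a right neighbourhood of each of its points other than $u_0$. So $I=(0,u_0]$.

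Consequently $\kappa^\perp$ and $N$ are bounded, $\ell'\to1$, and $\gamma$ and its frame have limits at $u=0$. There $\langle U,X\rangle=0$ and $\langle U,E_1\rangle=-1$, so $E_1(0)=-U$. Now $e^{vL}$ is the rotation through the angle $v$ in the plane of $U$ and $V$. Take $v$ modulo $2\pi$ and add the point $\gamma(0)$. Near this point the surface is a $C^1$ graph over that plane with bounded second fundamental form, so it is of class $C^{1,1}$. The field $\mathbf H$ is Lipschitz, because its covariant derivative is given by its shape operator. Schauder theory for the mean curvature system shows that the graph is $C^{2,\alpha}$. Then $\mathbf H$ is $C^{1,\alpha}$, and by iteration the graph is smooth. With one finite end we obtain a complete plane, and with two a sphere, proving Proposition 4.2.

\medskip
The surfaces $\Sigma_o$ have the following properties.

\begin{enumerate}
\item $\Sigma_o$ lies in a slice if and only if $o\subset\mathcal S=\{\xi_1=\xi_2=0\}$.

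Indeed, $h'=\xi_1$, $\xi_1'=\kappa_1\xi_1+2H\xi_2$ and $\xi_2'=(\kappa_2-2H)\xi_1$. These equations also show that $\mathcal S$ is invariant.

\item The span of $(\xi_3,\dots,\xi_n)$ and $(\kappa_3,\dots,\kappa_n)$ is constant along $o$. If its dimension is $d\in\{0,1,2\}$, then $\Sigma_o$ lies in a totally geodesic $M^{2+d}(c)\times\R$. It lies in some $M^2(c)\times\R$ if and only if $o$ is contained in the invariant set $\mathcal V=\{d=0\}$.

Indeed, for $i\ge3$ we have $\xi_i'=\xi_1\kappa_i$ and $\kappa_i'=2\kappa_1\kappa_i-c\xi_1\xi_i$. A constant combination of $E_3,\dots,E_n$ orthogonal to the span is a constant vector of $\R^{n+1}$. If $\Sigma_o$ lies in $M^2(c)\times\R$, then $Z$ and $\nb_{e_2}e_2$ are combinations of $e_1$ and $e_3$, so $d=0$.

\item The field \eqref{e43} has no zeros on $\mathcal P_n=T\Sp^{n-1}\setminus(\mathcal S\cup\mathcal V)$.

By the formulas above, a zero with $\xi_1=0$ lies in $\mathcal S$, and a zero with $\xi_1\ne0$ lies in $\mathcal V$.

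\item If $\Sigma_o$ is flat, then it makes a constant angle with $Z$.

In fact $\ell''=0$, so either $\ell$ is constant, or we may take $\ell=u$ with a point on the axis. In both cases $|\kappa^\perp|$ is constant, by \eqref{e44} and \eqref{e46}. By \eqref{e47} and $(\ell\xi_1)'=2H\ell\xi_2$, the function $\ell^2(4H\kappa_2-4H^2+c\xi_1^2)$ is constant, and in the second case it is zero. So $4H\kappa_2+c\xi_1^2$ is constant. The Gauss equation $0=2H\kappa_2-|\kappa^\perp|^2+c(1-\xi_1^2)$ now shows that $\xi_1$ is constant.
\end{enumerate}

We can now state the main result.

\begin{theorem}
Let $f:M\to M^n(c)\times\R$, $c=\pm1$, $n\geq 3$, be a connected parallel mean curvature surface. Then one of the following holds.
\begin{enumerate}
\item[(i)] $f(M)$ lies in a slice, and $f$ is described by the Chen--Yau theorem.
\item[(ii)] $f$ has constant mean curvature in a totally geodesic $M^2(c)\times\R$.
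\item[(iii)] Up to congruence, the lift of $f$ to the universal cover $\widetilde M$ factors through a local isometry $\widetilde M\to\Sigma_o$, for an orbit $o\subset\mathcal P_n$ of \eqref{e43}. If $M$ is complete, this map is an isometry.
\end{enumerate}
Conversely, for every orbit $o\subset\mathcal P_n$, the rotation surface $\Sigma_o$ is a complete parallel mean curvature surface of a general type.
\end{theorem}

Proof. Suppose that $f$ is of a general type. We have shown that an open part of it is congruent to a part of some $\Sigma_o$. Both surfaces are analytic and $\Sigma_o$ is complete, so this isometry extends to a local isometry $\widetilde M\to\Sigma_o$ \cite[Chapter VI, \S6]{kn}. The two immersions agree by analyticity. If $M$ is complete, the map is a covering of a simply connected surface, hence an isometry. Properties 1 and 2 show that $o\subset\mathcal P_n$, and they also give the converse, proving Theorem 4.3.

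\medskip
By the {\it moduli space} we mean the set of complete, simply connected surfaces, taken up to reparametrization and isometries of the ambient space. Let $\Gamma=O(n-2)\times\mathbb Z_2\times\mathbb Z_2$ act on $\mathcal P_n$ as follows. The first factor acts on the last $n-2$ coordinates of $\xi$ and $\kappa$, the second sends $\xi$ to $-\xi$, and the third changes the signs of $\xi_1$ and $\kappa_1$. The first two factors preserve the field \eqref{e43}, and the third reverses it.

\begin{theorem}
For each $H>0$, the correspondence $o\mapsto\Sigma_o$ identifies the moduli space of parallel mean curvature surfaces of a general type with $|\mathbf H|=H$ in $M^n(c)\times\R$ with
$$
\{\text{orbits of \eqref{e43} in }\mathcal P_n\}/\,\Gamma .
$$
These surfaces depend on three parameters if $n=3$, and on four if $n\geq4$.
\end{theorem}

Proof. The three factors of $\Gamma$ correspond to a change of the parallel frame $e_4,\dots,e_{n+1}$, to the isometry $h\mapsto-h$, and to the reversal of $u$. So the correspondence is well defined, and it is onto by Theorem 4.3.

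An ambient isometry preserves $Z$ up to sign. Hence, at a point where $dh\neq0$, a congruence between two of the surfaces preserves $\pm e_1$, $\pm e_2$ and $e_3$. The values of $(\xi,\kappa)$ at corresponding points therefore differ by an element of $\Gamma$, which proves injectivity.

Finally, $\mathcal P_3$ has dimension four and $\Gamma$ is then finite. For $n\ge4$, the quotient $\mathcal P_n/O(n-2)$ is described by $\xi_1,\xi_2,\kappa_1,\kappa_2$ and the Gram matrix of the two vectors in Property 2, subject to two equations. So it has dimension five. By Property 3 the orbits are curves, proving Theorem 4.4.

\medskip
The classification of flat parallel mean curvature surfaces was raised by Hou and Qiu \cite{hq}, who treated those of constant angle. By Property 4, the angle hypothesis is superfluous for complete surfaces of a general type. For compact surfaces we obtain the following.

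\begin{corollary}
A compact parallel mean curvature surface of negative Euler characteristic in $M^n(c)\times\R$ lies in a slice or in a totally geodesic $M^2(c)\times\R$.
\end{corollary}

Proof. Otherwise its universal cover is some $\Sigma_o$ with $o\subset\mathcal P_n$. The line field $\R\partial_u$ is spanned by $\nabla h$ on a dense set, so it descends to $M$. Its singularities are the points on the axis, which have index one. Hence $\chi(M)\ge0$, proving Corollary 4.5.

\section{Tori and the sinh-Gordon equation}

Let $M=\C/\Lambda$ be a torus with metric $\lambda|dz|^2$, immersed in $M^2(c)\times M^2(c)$ with parallel mean curvature vector of length $H>0$. We assume that
$$
k^2:=4H^2+c>0,\qquad k>0,
$$
which is no restriction when $c=1$.

The ambient space has two Kaehler forms, the sum and the difference of the area forms of the factors. Their pull-backs are $C_1$ and $C_2$ times the area form of $M$, and the extrinsic normal curvature is $c(C_1^2-C_2^2)/2$. Torralbo and Urbano \cite[Section 3]{tu} proved that for each of $\nu=C_1$ and $\nu=C_2$ there are globally defined differentials $g\,dz$ and $p\,dz^2$ such that
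\begin{equation}\label{e51}
\begin{gathered}
|g|^2=\lambda G,\qquad \db g=2H\lambda\nu,\qquad \partial(g/\lambda)=2p\nu/\lambda,\\
\partial\nu=-Hg-p\bar g/\lambda,\qquad \db p=c\lambda\nu g,\qquad K=H^2-P+c\nu^2 .
\end{gathered}
\end{equation}
Here $G=1-\nu^2$, $P=|p|^2/\lambda^2$, and $K$ is the Gaussian curvature. In their notation, $g=\sqrt2\,i\gamma_j$ and $p=2\sqrt2f_j$.

By \eqref{e51} the function $q=Hp-cg^2/4$ is holomorphic, hence constant. Also $\int_M\nu=0$, so $\nu$ has a zero. With $\sqrt c=1$ or $i$, we introduce
$$
A=\tfrac12\sqrt\lambda\,(k+\sqrt c\,\nu),\qquad
B=\tfrac12\sqrt\lambda\,(k-\sqrt c\,\nu),\qquad \omega=\log(B/A).
$$
Both $A$ and $B$ are analytic and have positive real part.

\begin{lemma}
We have $q\ne0$, and both $A$ and $B$ satisfy the sinh-Gordon equation
\begin{equation}\label{e52}
\partial\db\log A=-A^2+|q|^2A^{-2}.
\end{equation}
Moreover, with $\mu=2H/(k\sqrt c)$,
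\begin{equation}\label{e53}
\begin{split}
(A^2B^2-|q|^2)^2&\Bigl(\frac{(A+B)^2}{k^2}-\frac{(A-B)^2}{c}\Bigr)\\
&=\mu^2A^2B^2(AB\,\partial\omega-q\,\db\omega)(AB\,\db\omega-\bar q\,\partial\omega).
\end{split}
\end{equation}
\end{lemma}

Proof. Put $W=k^2-c\nu^2=4H^2+cG=4AB/\lambda$. Equations \eqref{e51} give the known formulas (see \cite{tu}, \cite{ddv})
$$
\Delta\nu=-(2H^2+2P+cG)\nu,\qquad 4c|\nabla\nu|^2+16|q|^2/\lambda^2=W(4P+cG).
$$
For $\phi=k\pm\sqrt c\,\nu$ we have $W=\phi(2k-\phi)$, and substitution yields
$$
\phi\Delta\phi-c|\nabla\nu|^2=K\phi^2-\phi^4/4+4|q|^2/\lambda^2 .
$$
The left side is $\phi^2\Delta\log\phi$. Since $\partial\db=\lambda\Delta$ and $\partial\db\log\sqrt\lambda=-K\lambda$, this is \eqref{e52}.

Next, \eqref{e51} and $d\omega=-2k\sqrt c\,d\nu/W$ give
$$
\mu AB\,\partial\omega=-H\lambda\,\partial\nu=ABg+q\bar g,\qquad
\mu AB\,\db\omega=AB\bar g+\bar qg .
$$
Hence $(A^2B^2-|q|^2)g=\mu AB(AB\,\partial\omega-q\,\db\omega)$, and similarly for $\bar g$. The product of these two formulas is \eqref{e53}, because $g\bar g=\lambda(1-\nu^2)$.

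Suppose that $q=0$. Then $\partial\nu=-Wg/(4H)$ and $p=cg^2/(4H)$, so $\partial(g/(\lambda W))=0$. Thus $g/(\lambda W)$ is constant, and it vanishes at a maximum of $\nu$. So $g\equiv0$, and \eqref{e51} gives both $\nu^2=1$ and $\nu=0$. This contradiction proves Lemma 5.1.

\medskip
The proof of the next lemma combines three known tools: the finite type argument of Pinkall and Sterling \cite{ps} (see also \cite{bfpp}), Symes' factorization formula \cite{bp}, and determinants of the kind used by Segal and Wilson \cite{sw}. We give the details because $A$ may be complex, and because we need a growth estimate with no assumption on the spectral curve.

\begin{lemma}
There are entire functions $\tau_0\not\equiv0$ and $\tau_1$ of finite order on $\C^2$ such that $A(z)\,\tau_0(z,\bar z)=\tau_1(z,\bar z)$. The same holds for $B$.
\end{lemma}

Proof. Put $a=\log A$ and $D=\mathrm{diag}(1,-1)$, and let
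$$
U_{-1}=\frac12\begin{pmatrix}0&A\\ q/A&0\end{pmatrix},\quad U_0=\frac{a_z}2D,\quad
V_0=-\frac{a_{\bar z}}2D,\quad V_1=-\frac12\begin{pmatrix}0&\bar q/A\\ A&0\end{pmatrix}.
$$
Set $U=\zeta^{-1}U_{-1}+U_0$ and $V=V_0+\zeta V_1$. By \eqref{e52}, the form $\theta=U\,dz+V\,d\bar z$ is flat for all $\zeta\in\C^*$. So $\theta=F^{-1}dF$ on $\C$, with $F=I$ at $z=0$.

{\it Step 1: a formal Killing field.} Since $q\ne0$, the matrix $U_{-1}$ is semisimple and non-zero. We construct a traceless formal series $Y=\sum_{j\ge-1}\zeta^jY_j$ with $Y_{-1}=U_{-1}$ by recursion. The component of $Y_{j+1}$ orthogonal to $U_{-1}$, for the trace form, is chosen so that the coefficients of $Y_z-[Y,U]$ are multiples of $U_{-1}$. The other component is chosen so that $\mathrm{tr}\,Y^2=q/(2\zeta^2)$.

Then $Y_z-[Y,U]$ is orthogonal to $Y$, so its leading coefficient vanishes; that is, $Y_z=[Y,U]$. The series $Y_{\bar z}-[Y,V]$ satisfies this same equation and is orthogonal to $Y$. Its leading coefficient commutes with $U_{-1}$ and is orthogonal to it, so it vanishes too. Thus $dY=[Y,\theta]$. The recursion involves no integration, so the $Y_j$ are $\Lambda$-periodic. It also shows that $Y_0=2U_0$, and that $Y_j$ is diagonal for even $j$ and off-diagonal for odd $j$.

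{\it Step 2: polynomial Killing fields.} Write $Y_{2j}=u_jD$. The equation $dY=[Y,\theta]$ gives $(Y_{2j})_{z\bar z}=[[Y_{2j},U_{-1}],V_1]$, that is,
$$
(u_j)_{z\bar z}+\tfrac12(A^2+|q|^2A^{-2})\,u_j=0 .
$$
This elliptic equation has a finite-dimensional space of solutions on the torus. Hence $u_d=\sum_{j<d}c_ju_j$ for some $d\ge0$ and some constants $c_j$. The coefficient of $\zeta^{2d}$ in $(1-\sum c_j\zeta^{2d-2j})Y$ is zero, so the terms of lower degree form a Laurent polynomial $Y^+$ with
$$
dY^+=[Y^+,\theta],\qquad Y^+=\zeta^{-1}U_{-1}+2U_0+O(\zeta).
$$
In the same way we obtain a Laurent polynomial $Y^-=\zeta V_1+2V_0+O(\zeta^{-1})$ with $dY^-=[Y^-,\theta]$. The Laurent polynomials $S^\pm=FY^\pm F^{-1}$ do not depend on $z$.

{\it Step 3: factorization.} Put $F_+=\exp(-zS^+)F$ and $F_-=\exp(-\bar zS^-)F$. Then
$$
F_+^{-1}dF_+=\theta-Y^+dz,\qquad F_-^{-1}dF_-=\theta-Y^-d\bar z .
$$
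These forms are polynomials in $\zeta$ and in $\zeta^{-1}$ respectively, with constant terms $-D\,da/2$ and $D\,da/2$. So $F_+$ is entire in $\zeta$, $F_-$ is entire in $\zeta^{-1}$, and
$$
F_+|_{\zeta=0}=(F_-|_{\zeta=\infty})^{-1}=\exp\bigl(-(a-a(0))D/2\bigr).
$$
Define $\Phi(z,w)=\exp(-wS^-)\exp(zS^+)$ on $\C^2$. Then $\Phi(z,\bar z)=F_-F_+^{-1}$.

Let $\Pi$ be the projection of $L^2(\Sp^1,\C^2)$ onto the Hardy space, let $T(\Phi)=\Pi\Phi$ be the Toeplitz operator on that space, and let $e=(0,1)^{\mathsf T}$. Near the origin $T(\Phi^{\pm1})$ is invertible. For $w=\bar z$, the solution of $T(\Phi)x=e$ is $x=F_+(F_-|_{\zeta=\infty})^{-1}e$. Therefore
$$
\langle T(\Phi(z,\bar z))^{-1}e,e\rangle=A(z)/A(0).
$$
Now $T(\Phi^{-1})T(\Phi)=I-\mathcal K$, where $\mathcal K=\Pi\Phi^{-1}(I-\Pi)\Phi$. Let $\mathcal R$ be the rank one operator $x\mapsto\langle x,e\rangle T(\Phi^{-1})e$, and put
$$
\tau_0=\det(I-\mathcal K),\qquad \tau_1=A(0)\bigl(\det(I-\mathcal K+\mathcal R)-\tau_0\bigr).
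$$

Let $r=1+|z|+|w|$. On $1/2\le|\zeta|\le2$ we have $|\Phi^{\pm1}|\le e^{Cr}$, so the $j$th Fourier coefficient of $\Phi$ is at most $e^{Cr}2^{-|j|}$. Hence $(I-\Pi)\Phi\Pi$ is within $e^{Cr}2^{-j}$ of an operator of rank at most $2j$. With a larger $C$, the $j$th singular values of $\mathcal K$ and $\mathcal K-\mathcal R$ are therefore at most $e^{Cr}2^{-j/2}$. So both determinants are entire, and they are bounded by $\prod_j(1+e^{Cr}2^{-j/2})\le e^{C'r^2}$.

Finally, $\tau_0(0,0)=1$, and near the origin $\tau_1/\tau_0=A(0)\langle T(\Phi)^{-1}e,e\rangle$. The required identity thus holds near $z=0$, and everywhere by analyticity, proving Lemma 5.2.

\medskip
Write $A_j,B_j,q_j$ for the data belonging to $C_j$. Since the metric is the same for $j=1,2$,
\begin{equation}\label{e54}
A_1+B_1=A_2+B_2 .
\end{equation}
Consequently
\begin{equation}\label{e55}
\Psi:=\frac{c\lambda}{4}(C_1^2-C_2^2)=A_2B_2-A_1B_1=(A_1-A_2)(A_1-B_2).
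\end{equation}
By Lemma 5.2 we may regard all these functions as meromorphic functions of finite order of $(z,w)\in\C^2$, with $\db=2\,\partial/\partial w$. The plane $w=\bar z$ is a set of uniqueness, so \eqref{e52}--\eqref{e55} hold on $\C^2$.

\begin{lemma}
The function $\Psi$ is constant.
\end{lemma}

Proof. We first show that $\Psi$ is entire. Consider a general point of an irreducible curve along which one of the four functions has a pole. By symmetry we may assume that this function is $A_1$.

The curve is not of the form $z=\mathrm{const}$ or $w=\mathrm{const}$, because the left side of \eqref{e52} is holomorphic at the general point of such a curve. So it is locally given by $w=\varphi(z)$ with $\varphi'\neq0$. Substitute $w=\varphi(\tilde w)$ and multiply all four functions by $\sqrt{\varphi'(\tilde w)}$. This preserves \eqref{e54} and multiplies $\Psi$ by a unit. It also preserves \eqref{e52}, with $|q|^2$ replaced by a unit.

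In the coordinates $\rho=(z-\tilde w)/2$ and $x=(z+\tilde w)/2$ we have $\partial\db=\partial_x^2-\partial_\rho^2$. Suppose that $A=\rho^{-j}(a_0(x)+a_1(x)\rho+\cdots)$ with $j\ge1$ and $a_0\ne0$. Then \eqref{e52} reads
$$
-j\rho^{-2}+O(1)=-a_0^2\rho^{-2j}-2a_0a_1\rho^{1-2j}+O(\rho^{2-2j}).
$$
So $j=1$, $a_0=\pm1$ and $a_1=0$. Thus each of the four functions is either holomorphic or of the form $\pm1/\rho+O(\rho)$.

The residues of $A_1$ and $B_1$ are not opposite. If they were, $A_1+B_1$ and $\omega$ would be holomorphic. The left side of \eqref{e53} would then have a pole of order ten, and the right side a pole of order at most eight. So the residue of $A_1+B_1$ is a positive multiple of that of $A_1$. By \eqref{e54}, one of $A_2$ and $B_2$ has the same residue as $A_1$. One factor on the right of \eqref{e55} is therefore $O(\rho)$, and the other is $O(1/\rho)$. Hence $\Psi$ has no polar divisor, and it is entire.

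Let $m(r,\cdot)$ denote the mean of $\log^+|\cdot|$ over the sphere of radius $r$. We use the lemma on the logarithmic derivative \cite{vitter}: if $\phi\not\equiv0$ is meromorphic of finite order on $\C^2$, then $m(r,\phi_z/\phi)$ and $m(r,\phi_w/\phi)$ are $O(\log r)$ outside a set of $r$ of finite measure. The derivative $A_z$ is again of finite order. Unless $A_z\equiv0$, in which case the left side below vanishes, we have
$$
(\log A)_{zw}=\frac{A_z}{A}\Bigl(\frac{A_{zw}}{A_z}-\frac{A_w}{A}\Bigr).
$$
By \eqref{e52}, $|A|^2\le1+|q|^2+4|(\log A)_{zw}|$. So $m(r,A)=O(\log r)$ outside such a set, for each of the four functions, and the same estimate holds for $\Psi$. An entire function with this property is a polynomial. Since $\Psi(z,\bar z)$ is doubly periodic, it is constant, proving Lemma 5.3.

\begin{theorem}
Let $M$ be a torus immersed with non-zero parallel mean curvature vector in $\Sp^2\times\Sp^2$, or in $\Hy^2\times\Hy^2$ with $H>1/2$. Then its extrinsic normal curvature vanishes identically. Consequently it is locally congruent to one of the following:
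\begin{enumerate}
\item[(i)] a constant mean curvature surface in a totally geodesic $M^2(c)\times\R$;
\item[(ii)] a product of two curves of constant curvature;
\item[(iii)] a member of the explicit family of \cite{tu}, which is invariant under a one-parameter group of isometries.
\end{enumerate}
\end{theorem}

Proof. By Lemma 5.3, $\lambda(C_1^2-C_2^2)$ is constant. It is non-positive at a zero of $C_1$ and non-negative at a zero of $C_2$. Hence $C_1^2=C_2^2$. By \cite[Theorem 3]{tu}, a parallel mean curvature surface with vanishing extrinsic normal curvature is locally one of (i)--(iii), proving Theorem 5.4.

\section{Open problems}

\begin{enumerate}
\item Kenmotsu's question remains open for non-compact surfaces and for surfaces of higher genus in $\Sp^2\times\Sp^2$ and $\Hy^2\times\Hy^2$. Does $C_1^2=C_2^2$ hold even locally when $4H^2+c>0$? The examples of \cite{ddv} show that it can fail when $4H^2+c<0$.
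\item Does Theorem 4.3 extend to the warped products of an interval with a space form that are considered in \cite{mrv}?
\end{enumerate}

\end{document}
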